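\documentclass[aps,prb,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Exponentially Large Negative Magnetoresistance in Hopping between Parabolic Grains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We obtain the exact tunneling matrix element between two identical parabolic grains in a magnetic field, for any orbital, ellipticity and separation. It gives a negative magnetoresistance which is exponentially large in the shell number $N$ and survives at arbitrarily large separation. In a square array of slightly elliptic grains at a low but finite temperature, a weak field divides the resistance by at least $\frac19(Q/7)^N$. Here $Q$ is the smaller of the squared separation, in units of the grain size, and the inverse squared ellipticity. At zero temperature we give an upper bound of the same form. For distant grains of any ellipticity we find the magnetoresistance curve in closed form. Its peak is exponentially large exactly when the confinement frequency across the bond is less than $\sqrt3$ times that along it.
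\end{abstract}
\maketitle

A magnetic field squeezes localized states, and this normally raises the resistance of a hopping conductor~\cite{se}. In variable-range hopping the trend can be reversed by the interference of different tunneling paths~\cite{nss}. A hop between adjacent grains passes no intermediate sites, but a negative magnetoresistance is seen in that regime as well~\cite{exp}. Raikh and Glazman found one for electron lakes in a smooth potential~\cite{rg}. Wang and Xie~\cite{wx} modeled the grains by round parabolic wells and argued that level crossings bring more extended orbitals to the Fermi level. They evaluated the tunneling matrix element numerically at zero temperature for two separations, and concluded that the effect requires closely spaced grains. Wang, Ma and Xie~\cite{wmx} added temperature and the shift of the activation energies. Their computed resistance falls by about $80\%$, and the sign again becomes positive as the grains are moved apart. The work closest to ours is that of Shumilin~\cite{shumilin}, who treated hopping through $p$ states in the limit of small dots. He showed that the change of these states in a field gives a negative magnetoresistance, which is linear over a range of fields and grows as the dots shrink. The recent rigorous theory of magnetic double wells~\cite{math} concerns the ground state. In this letter we treat all shells of a parabolic grain exactly, and we determine how large the negative magnetoresistance is and how far in separation it extends.

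The physical picture is the following. In an elliptic grain at zero field, the energy of an electron is divided between motion along a bond and motion across it. Only the first part helps it to tunnel. A field mixes the two motions, so that every transverse quantum can contribute, and each one multiplies the amplitude by a large factor. The mixing needs only a field comparable with the difference of the two confinement frequencies, at which the squeezing may still be weak. For one quantum this is the change of $p$ states used in Ref.~\cite{shumilin}, and it has been imaged~\cite{lei}. That a field can feed transverse energy into tunneling was shown by Sharpee, Dykman and Platzman~\cite{sdp} for thermal motion in an electron layer. What we add is an exact account of the competition between mixing and squeezing.

We set $\hbar=m=k_B=1$ and absorb $e/c$ in the field, so that $|{\bf B}|$ is the cyclotron frequency $\omega_c$. A grain holds spinless electrons with
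\begin{equation}
H=\tfrac12{\bf v}^2+V({\bf r}),\qquad {\bf v}={\bf p}-{\bf A},\qquad
V=\tfrac12(\omega_x^2x^2+\omega_y^2y^2),
\label{H}
\end{equation}
where ${\bf A}=\frac12{\bf B}\times{\bf r}$. The unit of frequency is $\omega_0=\sqrt{\omega_x\omega_y}$. We write $\omega_{x,y}=e^{\pm\alpha}$ and call $\delta=\omega_x-\omega_y$ the ellipticity. The Hamiltonian consists of two oscillators, $H=\sum_i\Omega_i(b_i^\dagger b_i+\frac12)$, with
\begin{equation}
\Omega_{1,2}=e^{\pm\beta},\qquad 2\sinh\beta=\sqrt{\delta^2+\omega_c^2}.
\end{equation}
The state $(n_1,n_2)$ belongs to the shell $N=n_1+n_2$, and its radius is of order $\sqrt N$. We shall use the abbreviations $C=\cosh\beta$, $C_0=\cosh\alpha$ and $\sin\vartheta=\omega_c/\sqrt{\delta^2+\omega_c^2}$.

Put two such grains at $\mp{\bf a}$, a distance $d=2a$ apart, and let ${\bf g}=\nabla V({\bf a})$. Their potentials differ by $V_L-V_R=2{\bf g}\cdot{\bf r}$ and meet on the line $\Sigma$ where ${\bf g}\cdot{\bf r}=0$. The tunneling matrix element~\cite{bardeen} is
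\begin{equation}
t=\tfrac12\int_\Sigma\left[\psi_L^*D\psi_R-(D\psi_L)^*\psi_R\right],
\qquad D=\hat{\bf g}\cdot(\nabla-i{\bf A}).
\label{t}
\end{equation}
For $\delta=0$ this is the element of Refs.~\cite{wx,wmx}, apart from a factor $2$. To define a resistance, we let the Fermi energy lie in a partly filled level $F$ and measure the energies $\epsilon_n$ from it. Up to a field-independent factor, a bond has the Miller--Abrahams conductance~\cite{se}
\begin{equation}
\Gamma=\sum_{n,m}|t_{nm}|^2
\exp\left[-\frac{|\epsilon_n|+|\epsilon_m|+|\epsilon_n-\epsilon_m|}{2T}\right],
\label{G}
\end{equation}
where the sum runs over the levels below the barrier top $V({\bf a})$. Equations (\ref{H}), (\ref{t}) and (\ref{G}) define the model. We make no further approximation, except where a limit is stated.

We first evaluate (\ref{t}) for the same orbital $\psi$ on both grains. Then $\psi_R=M\psi$ and $\psi_L=M^\dagger\psi$, where the magnetic translation $M=e^{-i{\bf a}\cdot({\bf p}+{\bf A})}$ commutes with ${\bf v}$. By the Schr\"odinger equation, the current whose normal component is bracketed in (\ref{t}) has divergence $-4({\bf g}\cdot{\bf r})\psi_L^*\psi_R$. We integrate this over each side of $\Sigma$ and average the two results, which gives
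\begin{equation}
t=\int|{\bf g}\cdot{\bf r}|\,\psi_L^*\psi_R\,d{\bf r}
=\frac1{2\pi}\int_{-\infty}^{\infty}\frac{ds}{s^2}\,
\langle\psi_L|1-\cos(2s\,{\bf g}\cdot{\bf r})|\psi_R\rangle .
\end{equation}
We therefore need $S(s)=\langle\psi|Me^{2is{\bf g}\cdot{\bf r}}M|\psi\rangle$. The three exponentials combine, with no extra phase, into a single displacement of $({\bf r},{\bf v})$ by $(2{\bf a},2s{\bf g})$.

Each $b_i$ is a linear function $\zeta_i({\bf r},{\bf v})$, which along a classical orbit obeys $\dot\zeta_i=-i\Omega_i\zeta_i$. A particle released from rest at ${\bf a}$ has $(\dot{\bf r},\dot{\bf v})=(0,-{\bf g})$ in any field. Hence $\zeta_i(0,{\bf g})=i\Omega_i\zeta_i({\bf a},0)$, and mode $i$ is displaced by $2\zeta_i({\bf a},0)(1+i\Omega_is)$. A displacement by $\zeta$ has the expectation value $\ell_n(|\zeta|^2)$ in the $n$th oscillator state~\cite{cg}, where $\ell_n(u)=e^{-u/2}L_n(u)$ and $L_n$ is the Laguerre polynomial. We arrive at
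\begin{equation}
t=\frac1{2\pi}\int_{-\infty}^{\infty}\frac{S(0)-S(s)}{s^2}\,ds,\qquad
S(s)=\prod_i\ell_{n_i}\!\left(u_i[1+\Omega_i^2s^2]\right).
\label{exact}
\end{equation}
Here $u_i=4U_i/\Omega_i$, and $U_i=\Omega_i|\zeta_i({\bf a},0)|^2$ is the share of the barrier height that falls on mode $i$. The integral can be done with the generating function of $L_n$ and
\begin{equation}
\frac1{2\pi}\int_{-\infty}^\infty\frac{1-e^{-\kappa s^2}}{s^2}\,ds=\sqrt{\kappa/\pi}.
\label{gauss}
\end{equation}
With $\gamma_i=(1+z_i)/(1-z_i)$, all orbitals are then contained in
\begin{equation}
\sum_{n_1,n_2}t\,z_1^{n_1}z_2^{n_2}=
\Big(\frac1{2\pi}\sum_i\gamma_i\Omega_i^2u_i\Big)^{1/2}
\prod_i\frac{e^{-\gamma_iu_i/2}}{1-z_i}.
\label{gen}
\end{equation}

The $U_i$ are fixed by the classical energies of the points $({\bf a},0)$ and $(0,{\bf g})$, namely
\begin{equation}
U_1+U_2=V({\bf a}),\qquad \Omega_1^2U_1+\Omega_2^2U_2=\tfrac12{\bf g}^2 .
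\label{sum}
\end{equation}
For a bond along $x$ these give
\begin{equation}
\begin{gathered}
u_{1,2}=2a^2e^{3\alpha\mp2\beta}\,\frac{\sinh(\beta\pm\alpha)}{\sinh2\beta},\qquad
\kappa\equiv\tfrac12\sum_i\Omega_i^2u_i=a^2e^{3\alpha}\frac{C_0}{C},\\
u_1+u_2=2a^2e^{\alpha}+a^2e^{2\alpha}(C-C_0)\left(4+2e^{\alpha}/C\right).
\end{gathered}
\label{u}
\end{equation}
For a bond along $y$ one replaces $\alpha$ by $-\alpha$. The growth of $u_1+u_2$ with the field is the squeezing. The growth of the smaller $u_i$ from zero is the mixing.

Equation (\ref{exact}) can be bounded on both sides by an elementary expression. Omit any mode with $u_i=0$, and suppose that the others satisfy $u_i>\nu_i\equiv4n_i+2$. Then
\begin{equation}
\Theta\,\bar t\le|t|\le\bar t,\qquad
\bar t=\sqrt{\frac\kappa\pi}\prod_i\frac{u_i^{n_i}e^{-u_i/2}}{n_i!},\qquad
\Theta=\prod_i\Big(1-\frac{\nu_i}{u_i}\Big)^{(n_i+1)/4}.
\label{bound}
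\end{equation}
To prove this, note that the zeros $\xi_j$ of $L_n$ are positive and sum to $n^2$. They lie below $\nu=4n+2$, by Gershgorin's theorem applied to the three-term recurrence. For $u>\nu$, concavity gives $\ln(1-\xi_j/u)\ge(\xi_j/\nu)\ln(1-\nu/u)$, so that
\begin{equation}
(1-\nu/u)^{n/4}\le n!\,u^{-n}|L_n(u)|\le1 .
\label{lag}
\end{equation}
Next let $k=-\ell_n'/\ell_n=\frac12-\sum_j(u-\xi_j)^{-1}$. It is nondecreasing and tends to $\frac12$. Laguerre's equation reads $k^2-k/u=k'+\frac14(1-\nu/u)$. The right side is positive, so $k$ cannot vanish for $u>\nu$. Thus $k>0$, and $\frac12\sqrt{1-\nu/u}\le k\le\frac12$. It follows that $S(s)/S(0)$ lies between $e^{-\kappa s^2}$ and $e^{-\kappa' s^2}$, where $\kappa'=\kappa\min_i\sqrt{1-\nu_i/u_i}$. Equations (\ref{gauss}) and (\ref{lag}) now give (\ref{bound}).

Let us apply this first to the round grains of Ref.~\cite{wx}, with all shells up to $N$ filled. A state of shell $N'$ has the energy $C(N'+1-l\chi)$, where $l=n_2-n_1$ and $\chi=\tanh\beta$. As $B\to0^+$ the highest occupied state is $(N,0)$. The levels $(N-j,j)$ and $(j,N+1-j)$ cross at $\chi=1/(2N+1-4j)$. For $j\le N/4$ we have $(2j+1)\chi<1$, which places all shells below $N$ under the crossing and all shells above $N+1$ over it. Exactly $j$ states of shell $N$ lie over it, and $j$ states of shell $N+1$ lie under it. Just beyond this field $B_j$ the highest occupied state is therefore $(j,N+1-j)$. We now use (\ref{u}) and (\ref{bound}), together with $e^{2\beta(N+1-2j)}\ge C^{N+3/2}$ and $(C-1)(2+1/C)\le\frac32\sinh^2\beta$, and find
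\begin{equation}
\left|\frac{t(B_j^+)}{t(0^+)}\right|\ge\Theta\,\frac{a^2}{N+1}\binom{N+1}{j}
\exp\left[-\frac{3a^2}{8(N-2j)(N-2j+1)}\right].
\label{round}
\end{equation}
For $j\simeq N/8$ the binomial grows faster than $e^{0.376N}$, while the last exponent is $-2a^2/3N^2$. The enhancement is thus exponential in $N$ throughout $\sqrt N\ll d\le1.5N^{3/2}$, a range that extends to about $N/2$ grain diameters. For $N=100$ and $d=600$, Ref.~\cite{wx} reports an overall decrease of $t$. Equation (\ref{round}) with $j=25$ shows that $|t|$ first rises by more than $10^{20}$. Most of this factor comes from the binomial, which reflects the shape of the orbital rather than its size.

Equation (\ref{round}) does not yet compare the resistance with its value at $B=0$, where a round grain conducts through its whole degenerate shell. We therefore turn to $\delta\ne0$, with $F$ nondegenerate at zero field, and include the temperature. In any field $\Gamma\ge|t_F|^2$, so we need only an upper bound at $B=0$. Label the zero-field levels by the differences $(j,k)$ of their $x$ and $y$ quantum numbers from those of $F$. Let $\Delta>0$ be the largest number for which $|\epsilon_{jk}|\ge\Delta(|j|+|k|)$ for all levels. We claim that on a bond along either axis
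\begin{equation}
\Gamma(0)\le\tfrac32\,\bar t_F(0)^2\qquad\text{for}\qquad
T\le T_*=\frac{\Delta}{2\ln(40a^2e^{|\alpha|})}.
\label{thermal}
\end{equation}

Take the bond along $x$, and put $X=a\sqrt{\omega_x}$ and $\rho=2X^2$. Between states with $n$ and $m$ longitudinal quanta, (\ref{t}) is either zero or has the modulus $\frac12\omega_x|h_nh_m'+h_n'h_m|$, where the $h_n$ are normalized Hermite functions at $X$. Below the barrier top, $X$ lies beyond the turning point and hence beyond all zeros of $h_n$. This gives $-X\le h_n'/h_n<0$ and $h_n^2\le\pi^{-1/2}e^{-X^2}\rho^n/n!$. Therefore $|t_{nm}|^2\le\bar t_n\bar t_m$, and moreover $\bar t_{jk}\le\rho^{|j|}\bar t_F$. If we drop $|\epsilon_n-\epsilon_m|$ from (\ref{G}), the double sum factorizes. With $q=\rho e^{-\Delta/2T}\le1/20$ we obtain
\[
\Gamma(0)\le\bar t_F^{\,2}\Big(\sum_{j,k}q^{|j|+|k|}\Big)^2
\le\Big(\frac{21}{19}\Big)^4\bar t_F^{\,2},
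\]
which proves (\ref{thermal}).

If $F$ lies in a shell $N\ge1$ and $0<\delta\le1/(10N)$, then $\Delta=\delta/2$. Indeed $\epsilon_{jk}=p\,\omega_y+j\delta$ with $p=j+k$. The levels with $p=0$ give the ratio $\delta/2$. The others give a larger one, since for them $|\epsilon_{jk}|\ge\omega_y|p|-N\delta\ge0.85|p|$ and $|j|+|k|\le3N|p|$.

We come to the main result. Consider a square array of spacing $2a$, with its bonds along the axes of the grains. Its sheet resistance, as measured in the van der Pauw geometry, is $R\propto(\Gamma_x\Gamma_y)^{-1/2}$. Let $F=(n_1,n_2)$ be any level of any shell $N\ge1$. Assume
\begin{equation}
0<\delta\le\frac1{10N},\qquad a^2\ge65N,\qquad
T\le\frac{\delta}{4\ln(40a^2\omega_x)},
\label{hyp}
\end{equation}
and put $Q=\min(a^2/N,\delta^{-2})$. Then at the field $\omega_c=\min(\delta,\sqrt N/a)$,
\begin{equation}
\frac{R(0)}{R(B)}\ \ge\ \frac19\binom{N}{n_1}\left(\frac Q7\right)^{N}>1 .
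\label{main}
\end{equation}
There is no upper limit on the separation. Conversely, at $T=0$ no field in the range $e^{2\beta}<1+1/N$ gives a ratio above $(cQ)^N$, where $c$ is an absolute constant. This is the range in which shell $N$ overlaps no other shell.

To derive (\ref{main}), observe that in this range the levels of shell $N$ stay ordered by $n_1$, so $F$ keeps its quantum numbers. Equations (\ref{u}), (\ref{bound}) and (\ref{thermal}) give
\begin{equation}
\frac{R(0)}{R(B)}\ge\frac23\,\Theta_x\Theta_y\,{\cal G},\qquad
{\cal G}\equiv\frac{\bar t_x(B)\bar t_y(B)}{\bar t_x(0)\bar t_y(0)}
=\frac{C_0\,Y^N e^{(4\beta+\alpha)(n_2-n_1)-W}}{C^{2N+1}\,n_1!\,n_2!},
\label{gain}
\end{equation}
whenever $u_i>\nu_i$ on both bonds. The mixing and the squeezing enter through
\[
Y=\tfrac12a^2\sin^2\vartheta,\qquad
W=a^2(C-C_0)\left(4\cosh2\alpha+2C^{-1}\cosh3\alpha\right).
\]
We have used $\sinh(\beta+\alpha)\sinh(\beta-\alpha)=C^2-C_0^2=\omega_c^2/4$. The same identity shows that the smallest of the four $u$'s is at least $Ye^{-3\alpha-2\beta}/C^2$.

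At the chosen field, $\alpha\le0.05/N$, $\beta\le0.071/N$, $Y\ge NQ/4$ and $W\le0.76N$. Since $Q\ge65$, every $u$ exceeds $0.74Y>12N\ge2\nu_i$. Thus $\Theta_x\Theta_y\ge2^{-(N+2)/2}$. Also $C^{-2N-1}e^{-(4\beta+\alpha)N}\ge0.7$ and $N^N/N!\ge2^{N-1}$. The right side of (\ref{gain}) is then at least $0.116\binom N{n_1}(0.165\,Q)^N$, which proves (\ref{main}).

For the converse we apply Cauchy's estimate to (\ref{gen}) on the circles $|z_i|=N/(u_i+2N)$. There $|\gamma_i|\le3$ and ${\rm Re}\,\gamma_i\ge1-2|z_i|$, so for all $u_i\ge0$
\[
|t|\le7e^{2N}\sqrt{\kappa/\pi}\,\prod_i(2+u_i/N)^{n_i}e^{-u_i/2}.
\]
Let $c$ denote absolute constants. By (\ref{u}), $u_1$ on the $x$ bond and $u_2$ on the $y$ bond are at most $ca^2$, and the other two are at most $cY$. Dividing by the zero-field lower bound (\ref{bound}) gives $R(0)/R(B)\le c^N(1+Y/N)^Ne^{-W}$. Now $Y\le a^2/2$ and $Y\le CW/\delta^2$, while $(1+W/N)^Ne^{-W}\le1$. The ratio is therefore at most $(cQ)^N$.

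The constants in (\ref{hyp}) were chosen for brevity, and (\ref{gain}) applies to much closer grains. In the limit $\delta\ll\omega_c\to0$ all four $u$'s tend to $a^2$. For any $a^2>4N+2$ the bound becomes
\begin{equation}
\frac{R(0)}{R(B)}\ge\frac23\,\frac{(a^2/2)^N}{n_1!\,n_2!}
\left(1-\frac{4N+2}{a^2}\right)^{(N+2)/2}.
\end{equation}
This grows faster than $3^N$ already at $a^2=5N$, a spacing of $1.6$ classical diameters. As a few-electron example, take $n_1=n_2=1$, $\delta=0.02$, $a=4$ and $\omega_c=0.1$. Then ${\cal G}\simeq52$ and $\Theta_x\Theta_y\simeq0.36$, so the resistance falls by more than a factor $12$. For $\hbar\omega_0=30$ meV the bound holds up to $T_*\simeq0.27$ K.

The ellipticity need not be small. Fix any $\alpha\ne0$, of either sign, and a bond along $x$. Let $\eta=\omega_y/\omega_x$, and let $F$ have $n$ transverse quanta. Take $a\to\infty$ at a fixed value of
\[
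w=\frac{e^{5\alpha}a^2\omega_c^2}{2\sinh^22\alpha}.
\]
The field tends to zero, so no level crosses $F$. By (\ref{u}), the transverse $u_i$ tends to $w$. The longitudinal $u_i$ and $\kappa$ become asymptotic to their zero-field values. The quantity $\frac12(u_1+u_2)$ exceeds its zero-field value by $\lambda w$, with $\lambda$ given below. After the substitution $s\to s/a$, $S$ is a Gaussian times a polynomial of fixed degree. Divided by the zero-field $S(0)$, this polynomial converges coefficient by coefficient to a constant, and (\ref{exact}) gives
\begin{equation}
\left|\frac{t(B)}{t(0)}\right|\to|L_n(w)|\,e^{-\lambda w},\qquad
\lambda=\tfrac14(1-\eta)^2(2+\eta).
\label{scaling}
\end{equation}
At $T=0$ the conductance ratio tends to the square of this function. For $T\le T_*$ it is, in the limit, at least two thirds of that square.

The curve (\ref{scaling}) starts downward and passes through $n$ zeros. Whether it can rise above unity is decided by $\lambda-\frac12=\frac14\eta(\eta^2-3)$. If $\eta\ge\sqrt3$ it never does, because $|L_n(w)|\le e^{w/2}$ for $w\ge0$~\cite{szego}. If $\eta<\sqrt3$, then
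\begin{equation}
\frac{\Lambda^n}{2e(n+1)}\le\max_w|L_n(w)|e^{-\lambda w}\le\frac{\Lambda^{n+1}}{\Lambda-1},
\qquad
\Lambda=\frac{1-\lambda}{\lambda}=\frac{(1+\eta)^2(2-\eta)}{(1-\eta)^2(2+\eta)}>1 .
\label{peak}
\end{equation}
The upper bound is Cauchy's estimate for $\sum_nL_n(w)z^n=(1-z)^{-1}e^{-wz/(1-z)}$ on $|z|=1/\Lambda$. For the lower bound we use $\int_0^\infty L_n(w)e^{-\mu w}dw=(\mu-1)^n/\mu^{n+1}$. It shows that the maximum is at least $(\mu-\lambda)(1-\mu)^n/\mu^{n+1}$ for $\lambda<\mu<1$, and we choose $\mu=\lambda+\lambda(1-\lambda)/(n+1)$. Thus, up to a power of $n$, each transverse quantum multiplies the peak conductance by $\Lambda^2$. This factor is about $2\times10^4$ for $\eta=0.9$, and it is still $29$ for $\eta=1/2$.

Nor do the grains have to be aligned. Let two grains of equal shape and filling have their $x$ axes at angles $\phi$ and $\phi'$ to the bond, and take $\Sigma$ to be the perpendicular bisector. Let $\delta,\omega_c\to0$ at fixed $\vartheta$. The two orbitals then lie in shell $N$ of a round grain, and $t=\sum_j\tau_jc_j^*c_j'$. Here $c_j$ and $c_j'$ are their components with $j$ quanta along the bond, and $\tau_j$ is the corresponding zero-field element. By (\ref{bound}), $\tau_j/\tau_N\to0$ for $j<N$ as $a\to\infty$. By (\ref{sum}), the two modes have the longitudinal weights $U_{1,2}/V({\bf a})=\frac12(1\pm\cos\vartheta\cos2\phi)$. Hence $|t/\tau_N|^2\to P(\phi)P(\phi')$, where
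\begin{equation}
P(\phi)=|c_N|^2=2^{-N}\binom N{n_1}
(1+\cos\vartheta\cos2\phi)^{n_1}(1-\cos\vartheta\cos2\phi)^{n_2}.
\end{equation}
For $n_1=n_2$ this is a nondecreasing function of the field at every angle. By Rayleigh's monotonicity law, the zero-temperature resistance of any network of such bonds is then nonincreasing in the field.

For other fillings we average over uniformly distributed angles. The mean of $\ln(1\pm\cos\vartheta\cos2\phi)$ is $\ln[(1+\sin\vartheta)/2]$, so at $T=0$
\begin{equation}
\left\langle\ln\frac{\Gamma(B)}{\Gamma(0)}\right\rangle\to
2N\ln\left(1+\frac{\omega_c}{\sqrt{\omega_c^2+\delta^2}}\right).
\label{log}
\end{equation}
The limit $a\to\infty$ commutes with the average because $t/\tau_N$ is a trigonometric polynomial of bounded degree. The mean logarithm of the modulus of such a polynomial is continuous in its coefficients, as long as they do not all vanish~\cite{boyd}. The typical bond conductance thus rises linearly in $|B|$ and saturates at $4^N$ times its zero-field value. For $N=1$ the linear behavior is the effect found in Ref.~\cite{shumilin}. We do not claim that the bond average (\ref{log}) equals the change in resistance of a random network.

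Some remarks on the scope of these results are in order. The derivation of (\ref{exact}) and (\ref{bound}) did not use the dimension, and it holds for ellipsoids in a field of any direction. If the field and the bond lie along different principal axes, the third mode has $u_3=0$, and (\ref{scaling}) and (\ref{peak}) are unchanged. A charging energy that depends only on the electron number takes the same value before and after a hop in which two identical grains exchange their charge states. We have not treated other interaction effects, spin, or cotunneling. A spread of grain sizes would add activation energies, whose field dependence is the subject of Ref.~\cite{wmx}. The temperature $T_*$ falls logarithmically with the separation, so our results do not conflict with a change of sign at large $d$ and fixed $T$. Finally, the effect relies on the two motions being separate at zero field, and we do not expect it in chaotic grains. Arrays of clean few-electron dots are therefore a better test than the granular metals of Ref.~\cite{exp}, for which we make no quantitative claim.

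To conclude, the hopping amplitude between parabolic grains has a closed form in any magnetic field. For slightly elliptic grains it gives a drop in resistance by a factor of order $Q^N$, up to a constant raised to the power $N$. The drop occurs at every filling beyond the lowest orbital, at finite temperature, and at arbitrarily large separation.

\end{document}
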